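\documentclass[a4paper]{amsart}
\usepackage[text={5.4in,8.4in},centering]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\mathrm{out}}
\newcommand{\intr}{\mathrm{int}}
\newcommand{\NT}{\mathbf{NT}}
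\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Multi-particle localization with non-decaying interaction]
{Anderson localization for a multi-particle alloy-type model\\ with non-decaying interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential and dynamical localization near the lower spectral edge for $N$ particles in $\R^d$ in an alloy-type random potential, without assuming that the interaction decays. The interaction may have either sign, Coulomb singularities and linear growth. Only its mixed second differences must tend to zero, and the rate given by the $\delta$-th fractional iterate of the logarithm suffices for any $\delta<1/(N-1)$. For $d=1$ the low-lying spectrum is pure point even without this condition. For pair interactions vanishing at infinity, the dynamical bounds hold in the symmetrized distance.
\end{abstract}
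\maketitle

\section{Introduction. The $N$-particle Hamiltonian}

\subsection{The model}
Fix $N\ge2$ and $d\ge1$. We study the random operator
\[
\bH=-\tfrac12\mathbf{\Delta}+U(\bx)+\sum_{j=1}^NV(x_j;\omega),\qquad \bx=(x_1,\dots,x_N)\in\R^{Nd},
\]
in $L^2(\R^{Nd})$. Here $V$ is an alloy-type random potential, and the nonrandom function $U$ contains the interaction and any deterministic external field.

Multi-particle localization was first proved on the lattice, by Chulaevsky and Suhov \cite{CS09} with the Multi-Scale Analysis (MSA) and by Aizenman and Warzel \cite{AW} with fractional moments. In the continuum, Boutet de Monvel, Chulaevsky, Stollmann and Suhov \cite{BCSS} proved exponential localization at low energies for bounded nonnegative interactions of finite range, and posed the problem of infinite range. For finite range, dynamical localization was obtained in \cite{CBS}, and Klein and Nguyen \cite{KN} removed the covering condition on $V$. Fauser and Warzel \cite{FW} treated bounded pair interactions decaying sub-exponentially, or like $r^{-p}$ with $p>48Nd-8d$; in these cases they obtain sub-exponential decay of eigenfunctions. For flat-tiling alloys with a smooth density and sub-exponentially decaying repulsion, Chulaevsky proved exponential decay of eigenfunctions \cite{C14b} and dynamical bounds in the symmetrized distance \cite{C14a}. See \cite{CS17} for discrete models.

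All these works use that distant particles interact weakly. We need only that the \emph{force} on one particle depends weakly on the position of a distant one, and this dependence may decay more slowly than any power.

\subsection{Basic notation}
Distances refer to the max-norm $|\cdot|$; only $|\nabla f|$ denotes Euclidean length. A \emph{cube} is a set $\Lambda_L(u)=\{x\in\R^d:|x-u|<L\}$ with $u\in\Z^d$ and integer radius $L\ge1$. A \emph{box} $Q$ is a product of $n\le N$ cubes, and $|Q|$ is its volume. We write $\bL_L(\bu)=\prod_j\Lambda_L(u_j)$ and call $\bC(\bu)=\bL_1(\bu)$ a \emph{cell}. Let $d_H(\bu,\bv)$ be the Hausdorff distance between the sets $\{u_j\}$ and $\{v_j\}$. The symmetrized distance is $d_S(\bu,\bv)=\min_\pi\max_j|u_{\pi(j)}-v_j|$, where $\pi$ runs over permutations; clearly $d_S\ge d_H$. The letter $C$ denotes constants independent of boxes, energies and $\omega$.

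Rates are measured by fractional iterates of the exponential. Put $A(t)=t$ on $[0,1]$ and $A(t)=1+A(\ln t)$ for $t>1$. This is an increasing $1$-Lipschitz bijection of $[0,\infty)$. Set
\[
\exp_\sigma(t)=A^{-1}(A(t)+\sigma)\qquad\text{whenever }A(t)+\sigma\ge0 .
\]
Then $\exp_\sigma\circ\exp_\tau=\exp_{\sigma+\tau}$, $\exp_1=\exp$ and $\exp_{-1}=\ln$. For $p\ge1$ and large $t$ we have $A(t^p)-A(t)\le\ln\ln\ln t^p-\ln\ln\ln t$, which tends to $0$. Hence
\begin{equation}\label{eq:flow}
(\exp_\sigma t)^p\le\exp_\tau t\qquad\text{for fixed }\sigma<\tau,\ p\ge1\text{ and large }t .
\end{equation}
We use \eqref{eq:flow} throughout, usually without comment.

\subsection{Interaction potential}
The function $U\colon\R^{Nd}\to\R$ is Borel. Let $D_i^hU(\bx)$ be its increment when $x_i$ is replaced by $x_i+h$.
\begin{enumerate}[\bf(I\,1)]
\item \emph{Local oscillation.} There are $K\ge1$ and $0\le\alpha<\min(d,2)$ such that on each cell, for some constant $c$ depending on the cell,
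\[
|U-c|\le K\Theta,\qquad \Theta(\bx)=1+\sum_{i<j}|x_i-x_j|^{-\alpha}.
\]
\item \emph{Mixed differences.} There are $0<\delta<1/(N-1)$ and $r_0\ge1$ such that, for $i\ne j$, $|h|,|h'|\le1$ and $|x_i-x_j|\ge r_0$,
\[
|D_i^hD_j^{h'}U(\bx)|\le\frac1{\exp_{-\delta}(|x_i-x_j|)} .
\]
\end{enumerate}
We always assume that the form of $-\frac12\mathbf\Delta+U$ on $C_c^\infty$ is bounded below, and denote its greatest lower bound by $E^0$.

\begin{remark}
Let $\gamma>0$, and let $w(r)$ be any of
\[
r^{-\gamma},\qquad \exp(-(\ln r)^\gamma),\qquad \exp(-\exp((\ln\ln r)^\gamma)),\qquad\dots
\]
By \eqref{eq:flow}, $w(r)\le1/\exp_{-\delta}(r)$ for every $\delta>0$ and large $r$. So (I\,2) holds for every $N$ if $U$ consists of one-body terms and of pair potentials that are $O(w)$ \emph{or whose Hessians are} $O(w)$ at infinity. With $r$ the Euclidean distance, both conditions allow the pair potentials $\pm1/r$ (for $d\ge2$), $1/\ln\ln(3+r)$, $\sin r^\gamma$ with $\gamma<1$, $\ln r$ and $r$. In particular, Coulomb systems in dimensions $1$, $2$ and $3$ are covered whenever they are bounded below.

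The interactions of \cite{BCSS} are also covered. Here we read the finite-range condition as it is used there: a $k$-body term vanishes when its arguments split into two distant groups.
\end{remark}

\subsection{External field potential}
Let $V(x;\omega)=\sum_{s\in\Z^d}V_s(\omega)\varphi_s(x-s)$, with independent, identically distributed $V_s$. The following conditions are implied by those of \cite{BCSS}, and are in force throughout.
\begin{enumerate}[\bf(E\,1)]
\item $V_s$ is bounded and $\operatorname{ess\,inf}V_s=0$.
\item There are $a>0$ and $0<b\le1$ with $\PP\{y\le V_s\le y+t\}\le at^b$ for all $y\in\R$, $t>0$.
\item The $\varphi_s$ are nonnegative, measurable, uniformly bounded and supported in $\{|y|\le R\}$, where $R\ge1$ is an integer.
\item $\sum_s\varphi_s(x-s)\ge1$ for all $x$.
\end{enumerate}

\subsection{Main results}
For $I=[E^0,E^0+\eta^*]$ and $\bu,\bv\in\Z^{Nd}$ put
\[
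\Gamma(\bu,\bv)=\mathbb E\,\sup_{t\in\R}\big\|\one_{\bC(\bu)}\,\ee^{-it\bH}\one_I(\bH)\,\one_{\bC(\bv)}\big\| .
\]

\begin{theorem}\label{thm:main}
There is $m^*>0$, depending only on $d,R,a,b$, with the following property. Assume {\rm(I\,1)} and {\rm(I\,2)}, and let $0<\beta<1-(N-1)\delta$. Then, for some $\eta^*>0$:
\begin{enumerate}[\rm(i)]
\item Almost surely the spectrum of $\bH$ in $I$ is pure point. It is non-empty if $U$ is invariant under simultaneous lattice translations of all particles, or if $U\ge0$ and $U(\bx)\to0$ as $\min_{i\ne j}|x_i-x_j|\to\infty$.
\item Almost surely every eigenfunction $\Psi$ with eigenvalue in $I$ satisfies
\[
\|\one_{\bC(\bu)}\Psi\|\le c(\Psi,\omega)\,\ee^{-m^*|\bu|},\qquad\bu\in\Z^{Nd}.
\]
\item $\Gamma(\bu,\bv)\le C/\exp_\beta(d_H(\bu,\bv))$ for all $\bu,\bv$. This decay is faster than any power.
\end{enumerate}
\end{theorem}

Thus the rate $m^*$ depends neither on $N$ nor on $U$. Non-emptiness requires some homogeneity of $U$, since a deep one-body trap can make $E^0$ an isolated eigenvalue of the nonrandom operator.

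On the line, pure point spectrum does not require (I\,2). The next theorem applies, for instance, to every bounded function $U$ on $\R^N$.

\begin{theorem}\label{thm:line}
Let $d=1$ and assume {\rm(I\,1)} only. For any $0<\zeta<1$ and $p>N$ there is $\eta^*>0$ such that assertion {\rm(i)} holds, assertion {\rm(ii)} holds with $\ee^{-|\bu|^\zeta}$ in place of $\ee^{-m^*|\bu|}$, and $\Gamma(\bu,\bv)\le C(1+d_H(\bu,\bv))^{-p}$.
\end{theorem}

A bound in terms of $d_H$ says nothing about transitions such as $(x,x,y)\to(x,y,y)$. These are controlled by our last result.

\begin{theorem}\label{thm:sym}
In Theorem \ref{thm:main}{\rm(iii)} one can replace $d_H$ by $d_S$, after decreasing $\eta^*$, in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\sum_s\varphi_s(x-s)\equiv1$;
\item $\inf_s\int\varphi_s>0$ and $U=\sum_{i<j}\Phi_{ij}(x_i-x_j)$, where $|\Phi_{ij}(y)|\le C(1+|y|^{-\alpha})$ and $\Phi_{ij}(y)\to0$ as $|y|\to\infty$.
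\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide whether (I\,2) can be dropped for $d\ge2$. The following heuristic, which is not used in the proofs, suggests that $1/(N-1)$ is the natural limit for (iii). A region of size $\ell$ where $V$ nearly vanishes has probability about $\exp(-\ell^{d+o(1)})$. A particle in it has polynomially small level spacing, so it can exchange energy with a second particle up to distance $\exp_\delta(\ell)$. The second can then do the same for a third, and so on, up to distance $\exp_{(N-1)\delta}(\ell)$. For $(N-1)\delta>1$ this far exceeds the inverse probability.

We also keep the regularity condition (E\,2) and the covering condition (E\,4). For rapidly decaying interactions, \cite{KN,FW,C14a} give better rates than (iii) under their respective hypotheses.
\end{remark}

\subsection{On the multi-particle MSA}
We follow the variable-energy MSA of \cite{DK}, and take from \cite{CS09,BCSS} the notions of separable, tunneling, and partially and fully interactive boxes. In those papers a partially interactive box of size $\ell$ carries a tensor sum of two Hamiltonians. A direct perturbation of this structure requires a coupling of order $\ee^{-m\ell}$, which here would occur only at enormous distances.

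We therefore keep the coupling. One group of particles is declared \emph{passive}: its random potential is frozen, and decay is proved only in the coordinates of the other, \emph{active}, particles. A passive group of size $S$ is decoupled perturbatively only at an active scale close to $\ln S$. This starts a new MSA for the coupled system, and that MSA reaches all larger scales.

\subsection{Passive particles and MSA estimates}
A \emph{system} consists of a box $Q=\prod_{i=1}^n\Lambda_{L_i}(u_i)$, a non-empty set $J\subset\{1,\dots,n\}$ of active labels, and a nonrandom potential $U$ on $Q$ of class $\mathcal U(K)$. The last condition means that (I\,1) holds for the cells in $Q$, and that (I\,2) holds whenever the four points involved lie in $Q$. The numbers $\alpha,\delta,r_0$ are fixed, while $K$ will vary. The Hamiltonian of the system is
\[
\bH_Q=-\tfrac12\mathbf\Delta+U+\sum_{j\in J}V(x_j;\omega),
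\]
with Dirichlet conditions, and $\bG_Q(E)=(\bH_Q-E)^{-1}$. Let $e_0(Q)$ be the lowest Dirichlet eigenvalue of $-\frac12\mathbf\Delta+U$ in $Q$.

A box $\widetilde Q\subset Q$ inherits $J$ and $U$, and $e_0(\widetilde Q)\ge e_0(Q)$. There are at most $|Q|^2$ such boxes. Let $\Sigma(Q)$ be the union of their spectra $\sigma(\bH_{\widetilde Q})$. Put
\begin{align*}
Q^{\intr}&=\{\bx\in Q:|x_j-u_j|<1\text{ for all }j\in J\},\\
Q^{\out}&=\{\bx\in Q:|x_j-u_j|>L_j-2\text{ for some }j\in J\}.
\end{align*}
The system has \emph{radius} $L$ if $L_j=L$ for all $j\in J$, and its \emph{centre} is $\bu=(u_j)_{j\in J}$. We denote the largest passive radius by $S$, with $S=1$ if all particles are active. A \emph{subsystem} $Q_\ell(\bv)\subset Q$ has active cubes $\Lambda_\ell(v_j)$, $j\in J$, and the same passive cubes as $Q$.

\begin{definition}
Let $\gamma(m,L)=mL+L^{3/4}$. A system of radius $L$ is \emph{$(E,m)$-nonsingular} (NS) if $E\notin\sigma(\bH_Q)$ and
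\[
\|\one_{Q^{\out}}\bG_Q(E)\one_{Q^{\intr}}\|\le\ee^{-\gamma(m,L)} .
\]
Otherwise it is \emph{$(E,m)$-singular}. It is \emph{$(m,\eta,T)$-non-tunneling} (NT) if it is $(E,m)$-NS for every $E\le e_0(Q)+\eta$ such that
\begin{equation}\label{eq:Delta}
\dist(E,\Sigma(Q))\ge\Delta:=\exp\big(-\ln^2\max(T,S)\big).
\end{equation}
\end{definition}

\begin{definition}
Let $0<\eps<1-(N-1)\delta$ and $T_q^\eps(L)=\exp_{1-q\delta-\eps}(L)$ for $q=0,\dots,N-1$. A system of radius $L$ is \emph{$\eps$-admissible} if, for all $i\notin J$ and $j\in J$,
\[
L_i\le\exp_{1-\eps}(L),\qquad \dist(\Lambda_{L_i}(u_i),\Lambda_L(u_j))\ge\exp_{\delta+\eps}(L_i).
\]
It has \emph{$\eps$-order $q$} if
\[
|J|-1+\#\{i\notin J:L_i>T_q^\eps(L)\}\le q .
\]
\end{definition}

Note that $T^\eps_q(L)\ge L$. A system may have several orders, and an $n$-particle system has every order $q\ge n-1$.

The probabilistic part of Theorem \ref{thm:main} is the following statement. The constant $m_0>0$, which depends only on $d,R,a,b$, is defined in \eqref{eq:m0}.

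\begin{theorem}\label{thm:MSA}
Let $0<\eps<1-(N-1)\delta$, $K\ge1$ and $0<m<m_0$. There are $\eta\in(0,1]$ and $L_*$ with the following property. Consider an $\eps$-admissible system of radius $L$ and $\eps$-order $q$, with potential in $\mathcal U(K)$ and all $L_i\ge L_*$, and put $T=T_q^\eps(L)$. Then the system is $(m,\eta,T)$-NT with probability at least $1-1/T$.
\end{theorem}

\subsection{Structure of the paper}
Sections \ref{sec:res} and \ref{sec:scale} contain the deterministic tools. Section \ref{sec:ind} reduces Theorem \ref{thm:MSA} to two lemmas, which are proved in Sections \ref{sec:remove} and \ref{sec:step}. Theorems \ref{thm:main}, \ref{thm:line} and \ref{thm:sym} are proved in Sections \ref{sec:loc}, \ref{sec:line} and \ref{sec:sym}, respectively. Condition (I\,2) is invoked only in Lemma \ref{lem:split}.

\section{Resolvent inequalities}\label{sec:res}

\subsection{Form bounds}
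We have $|y|^{-\alpha}\in L^p(\R^d)+L^\infty(\R^d)$ for some $p>\max(1,d/2)$. Hence $\Theta$ is form bounded relative to the Laplacian, with relative bound zero. The operator $\bH_Q$ is thus defined by a closed form $\mathfrak h$ on $H^1_0(Q)$, and it has compact resolvent.

Testing with a fixed bump function placed in a cell of $Q$ gives $e_0(Q)\le c+C$, where $c$ is the constant that (I\,1) attaches to this cell. So $U-e_0(Q)\ge-K\Theta-C$ on all of $Q$, and
\begin{equation}\label{eq:coer}
\mathfrak h[\psi]-e_0(Q)\|\psi\|^2\ge\tfrac14\|\nabla\psi\|^2-C\|\psi\|^2,\qquad\psi\in H_0^1(Q),
\end{equation}
uniformly over $\mathcal U(K)$. By the min-max principle, $\bH_Q$ has at most $C|Q|$ eigenvalues in $(-\infty,e_0(Q)+2]$.

The same argument gives \eqref{eq:coer} in $\R^{Nd}$, with $E^0$ in place of $e_0(Q)$. We define $\bH$ by closing its form on $C_c^\infty$. The form domain lies in $H^1$, so $\one_{\bC(\bu)}(\bH-i)^{-1}$ is compact.

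If $\psi$ is in the domain of one of these operators $H$ and $(H-E)\psi=f$, then testing against $w^2\psi$ gives
\begin{equation}\label{eq:IMS}
\mathfrak h[w\psi]-E\|w\psi\|^2=\tfrac12\big\||\nabla w|\psi\big\|^2+\operatorname{Re}\langle w^2\psi,f\rangle
\end{equation}
for real Lipschitz $w$ (of compact support if $H=\bH$).

\subsection{Geometric resolvent inequality}
We need the following form of a standard estimate; cf.\ \cite{St01}.

\begin{lemma}\label{lem:GRI}
Let $Q\subset\widehat Q$ be systems with the same passive cubes, the active radii of $Q$ being at least $3$. If all $N$ particles are active, $\widehat Q=\R^{Nd}$ is allowed. Let $E\le e_0(Q)+1$, $E\notin\sigma(\bH_Q)$ and $(\bH_{\widehat Q}-E)\psi=f$. Then, for measurable $X\subset Q\setminus Q^{\out}$,
\[
\|\one_X\psi\|\le C\|\one_X\bG_Q(E)\one_{Q^{\out}}\|\,\|\one_{Q^{\out}}\psi\|+C\|\bG_Q(E)\|\,\|\one_Qf\| .
\]
In particular, if $f=0$ on $Q$, then
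\begin{equation}\label{eq:inner}
\|\one_Q\psi\|\le(1+C\|\bG_Q(E)\|)\,\|\one_{Q^{\out}}\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
Put $t(\bx)=\min_{j\in J}(L_j-|x_j-u_j|)$. Let $\chi$ be a smooth function of the active variables, equal to $1$ for $t\ge4/3$ and to $0$ for $t\le2/3$, with first and second derivatives bounded by $C$. Then $\chi\psi$ is in the domain of $\bH_Q$, and
\[
\chi\psi=\bG_Q(E)\big(\chi f-\nabla\chi\cdot\nabla\psi-\tfrac12(\mathbf\Delta\chi)\psi\big).
\]
Let $w$ be a fixed Lipschitz function of $t$, equal to $1$ on $[2/3,4/3]$ and vanishing outside $[1/3,5/3]$. By \eqref{eq:coer} and \eqref{eq:IMS}, $\|\nabla(w\psi)\|\le C\|\one_{Q^{\out}}\psi\|+C\|\one_Qf\|$. This bounds $\nabla\chi\cdot\nabla\psi$, which is supported in $Q^{\out}$.
\end{proof}

\section{The scaling step inequality}\label{sec:scale}

The next lemma is a version of the radial descent used in \cite{BCSS}. It allows the small boxes to have different radii, and its constants do not depend on the passive cubes.

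\begin{lemma}\label{lem:scale}
Given $K$, there is $\ell_*$ with the following property. Let $Q$ be a system of radius $L\ge\ell_*^8$ and centre $\bu$, and let $0<m\le m_0$ and $E\le e_0(Q)+1$. Suppose that:
\begin{enumerate}[\rm(A)]
\item $\dist(E,\sigma(\bH_{Q_r(\bu)}))\ge\ee^{-L^{1/4}}$ for all integers $1\le r\le L$;
\item there is a union $\mathcal S$ of at most $3L^{1/4}$ sets of diameter at most $\sqrt L$ such that, for each lattice point $\bv\notin\mathcal S$ with $|\bv-\bu|\le L-\sqrt L$, some subsystem $Q_{\ell(\bv)}(\bv)$ with $\ell_*\le\ell(\bv)\le L^{1/8}$ is $(E,m)$-NS.
\end{enumerate}
Then $Q$ is $(E,m)$-NS.
\end{lemma}

\begin{proof}
Let $\psi=\bG_Q(E)f$, where $f$ is a unit vector supported in $Q^{\out}$. Put $F(\bv)=\|\one_{Q_1(\bv)}\psi\|$ and $\mu=m+\frac12L^{-1/32}$. For $\bv$ as in (B) and $\ell=\ell(\bv)$, Lemma \ref{lem:GRI} gives
\begin{equation}\label{eq:hop}
F(\bv)\le C(3\ell)^{Nd}\ee^{-\gamma(m,\ell)}\max_{|\bv'-\bv|\le\ell}F(\bv')\le\ee^{-\mu\ell}\max_{|\bv'-\bv|\le\ell}F(\bv').
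\end{equation}

Let $B=\lceil\sqrt L\rceil$ and $M_k=\|\one_{Q_{kB}(\bu)}\psi\|$. The sequence $M_k$ is nondecreasing and bounded by $\ee^{L^{1/4}}$. Call an integer $k\in[1,L/B-3]$ \emph{clean} if no $\bv\in\mathcal S$ satisfies $\big||\bv-\bu|-kB\big|\le B$. Each of the sets in (B) excludes at most four values of $k$. So at least $L/B-13L^{1/4}$ values are clean.

Let $k$ be clean and $kB-2\le|\bv-\bu|\le kB$. Iterate \eqref{eq:hop}, starting at $\bv$, until the sum of the radii used first exceeds $B-2L^{1/8}$. No point of $\mathcal S$ is met, and the final sum is at most $B-L^{1/8}$. Hence $F(\bv)\le\ee^{-\mu(B-2L^{1/8})}M_{k+1}$. The corresponding sets $Q_1(\bv)$ cover $Q_{kB}(\bu)^{\out}$. By \eqref{eq:inner} and (A),
\[
M_k\le(1+C\ee^{L^{1/4}})(3L)^{Nd}\ee^{-\mu(B-2L^{1/8})}M_{k+1}\le\ee^{-\mu B+2L^{1/4}}M_{k+1}.
\]
Combining these inequalities over the clean $k$, we get
\[
\|\one_{Q^{\intr}}\psi\|\le M_1\le\exp\big(-mL-\tfrac12L^{31/32}+CL^{3/4}\big)\le\ee^{-\gamma(m,L)}.
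\]
Since $\bG_Q(E)$ is self-adjoint, this is the assertion.
\end{proof}

\section{The MSA induction scheme}\label{sec:ind}

\subsection{Wegner-type bounds}
Two systems are \emph{separable} if some active cube of one of them is at distance greater than $2R$ from all active cubes of the other. The next lemma is proved by Stollmann's monotonicity argument \cite{St00}.

\begin{lemma}\label{lem:W}
For separable systems $Q^1,Q^2$ and $0<\Delta\le1$,
\[
\PP\big\{\exists E\le\min_ie_0(Q^i)+1:\ \dist(E,\Sigma(Q^i))<\Delta,\ i=1,2\big\}\le C(|Q^1||Q^2|)^4\Delta^b .
\]
\end{lemma}

\begin{proof}
Say the distant cube belongs to $Q^1$. Let $X$ be the set of sites within distance $R$ of it, so $|X|\le C|Q^1|$. Fix the $V_s$ with $s\notin X$; this fixes $\Sigma(Q^2)$. Let $\lambda'\in\Sigma(Q^2)$, and let $\lambda$ be the $k$-th eigenvalue of a box contained in $Q^1$. It is nondecreasing in each $V_s$. By (E\,4), it grows by at least $4\Delta$ when all $V_s$, $s\in X$, are raised by $4\Delta$.

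Raise these variables one at a time. If $|\lambda-\lambda'|<2\Delta$ at the start, then $\lambda$ reaches the level $\lambda'+2\Delta$ at some step. Given the other variables, the event that this first happens at site $s$ confines $V_s$ to an interval of length $4\Delta$. Thus $\PP\{|\lambda-\lambda'|<2\Delta\}\le|X|a(4\Delta)^b$. Now sum over the at most $|Q^i|^2$ boxes in $Q^i$ and the at most $C|Q^i|$ relevant eigenvalues of each.
\end{proof}

\begin{corollary}\label{cor:DS}
Let $T$ be large. Let $Q^1,Q^2$ be separable systems of radius $L\le T$ with the same passive cubes, each $(m,\eta,T)$-NT with probability at least $1-1/T$, where $\eta\le1$. Then, with probability at least $1-3/T$, for every $E\le\min_ie_0(Q^i)+\eta$ one of the two systems satisfies \eqref{eq:Delta} and is $(E,m)$-NS.
\end{corollary}

\begin{proof}
With $M=\max(T,S)$, the bound in Lemma \ref{lem:W} is at most $CM^{8Nd}\ee^{-b\ln^2M}\le1/T$.
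\end{proof}

\subsection{The initial step}\label{ssec:init}
Call a site $z\in\Z^d$ \emph{high} if $V_s\ge v_0$ for all $|s-z|\le R+1$, and \emph{low} otherwise. Within distance $1$ of a high site we have $V\ge v_0$. A site is low with probability at most $p_0=(2R+3)^dav_0^b$, and these events are independent for sites at mutual distances greater than $2R+2$. Thus, for any $M$ distinct sites,
\begin{equation}\label{eq:low}
\PP\{\text{at least half of them are low}\}\le2^Mp_0^{M/(2(4R+5)^d)}\le(3^d\ee)^{-M},
\end{equation}
once $v_0=v_0(d,R,a,b)>0$ is small enough. We fix such a $v_0$ and put
\begin{equation}\label{eq:m0}
m_0=\tfrac12\sqrt{v_0/d}.
\end{equation}

\begin{lemma}\label{lem:init}
Let $m<m_0$ and let $L$ be large, independently of $U$. With probability at least $1-\ee^{-L^{1/3}}$, a given system of radius $L$ is $(E,m)$-NS for all $E\le e_0(Q)+\frac14\ee^{-\sqrt L}$.
\end{lemma}

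\begin{proof}
We use Agmon's method \cite{Ag}. Fix $j\in J$. A path is a sequence of distinct sites in which consecutive sites are at distance $1$. Let $D(z)$ be the least number of high sites on a path from $u_j$ to $z$. At most $3^{dM}$ paths of $M$ sites start at $u_j$. So by \eqref{eq:low}, outside an event of probability $\ee^{-(L-2)}$, we have $D(z)\ge(L-2)/2$ whenever $|z-u_j|\ge L-2$. By (E\,2) and (E\,4), outside an event of probability $CL^d\ee^{-b\sqrt L}$, we have $V\ge\ee^{-\sqrt L}$ on $\Lambda_L(u_j)$. Then $E$ lies below $\sigma(\bH_Q)$.

Let $\rho$ be the multilinear interpolation of $2m_0D$. On the vertices of a lattice cube of side $1$, the function $D$ varies by at most $1$, and it is constant unless one of these vertices is high. Hence $|\nabla\rho|^2\le V$ almost everywhere.

Apply \eqref{eq:IMS} to $\psi=\bG_Q(E)f$ with $w=\ee^{\rho(x_j)}$. Since $\bH_Q\ge e_0(Q)+V(x_j)$, we obtain $\frac14\ee^{-\sqrt L}\|w\psi\|\le\|wf\|$. We have $\rho(x_j)\le4m_0$ on $Q^{\intr}$, and $\rho(x_j)\ge m_0(L-2)$ for $|x_j-u_j|>L-2$. Summing over $j\in J$ gives
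\[
\|\one_{Q^{\out}}\bG_Q(E)\one_{Q^{\intr}}\|\le4N\ee^{\sqrt L-m_0(L-6)}\le\ee^{-\gamma(m,L)}.\qedhere
\]
\end{proof}

\subsection{The inductive step}\label{ssec:setup}
We prove Theorem \ref{thm:MSA} by induction on $k=n+|J|\in\{2,\dots,2N\}$. Assume it, for all values of the parameters, for systems with $n+|J|<k$. For $k=2$ this assumption is empty. Given $\eps,K,m$, put
\[
\eps'=\eps/10,\qquad m'=(m+m_0)/2,\qquad K'=(1+N^2)K+N\sup V,
\]
where $\sup V$ is a nonrandom upper bound for $V$. Let $\eta',L_*'$ be the constants that the induction hypothesis provides for $\eps',K',m'$.

Let $Q^\sharp$ be a system as in Theorem \ref{thm:MSA}, of radius $L^\sharp$, with $n+|J|=k$. Define
\[
\ell_0=\begin{cases}\lceil\exp_{\eps'-1}(S)\rceil&\text{if there are passive particles,}\\ \ell_{\min}&\text{otherwise,}\end{cases}
\qquad \bar L=\exp_{\delta+3\eps'}(\ell_0).
\]
All asymptotic inequalities used in the rest of this section and in Sections \ref{sec:remove} and \ref{sec:step} hold once $\ell_0$ exceeds a constant determined by $\eps,K,m,\eta',L_*'$ and the model. We let the integer $\ell_{\min}\ge L_*'$ be such a constant. Next we choose $L_*>\exp_{\delta+3\eps'}(\ell_{\min})$ so large that $\ell_0\ge\ell_{\min}$ in both cases. Finally we set
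\[
\eta=\min\Big\{\tfrac12\eta',\ \tfrac14\exp\Big(-\sqrt{\exp_{\delta+3\eps'}(\ell_{\min})}\Big)\Big\}.
\]
In both cases
\begin{equation}\label{eq:l0}
S\le\exp_{1-\eps'}(\ell_0),\qquad \ell_0^{512}\le\min(\bar L,L^\sharp).
\end{equation}
If there are passive particles, then also
\begin{equation}\label{eq:l0S}
\ell_0^{16}\le\exp_{2\eps'-1}(S).
\end{equation}

Write $T_q=T_q^\eps$. For $\ell_0^{64}\le L\le L^\sharp$ consider the following property.

\smallskip
\noindent$\NT(L,q)$: \emph{each subsystem of $Q^\sharp$ of radius $L$ is $(m,\eta,T_q(L))$-NT with probability at least $1-1/T_q(L)$.}
\smallskip

\noindent We say that \emph{$q$ is an order at scale $L$} if these subsystems have $\eps$-order $q$. This is always so for $q=N-1$.

\begin{lemma}\label{lem:base}
Suppose there are passive particles, and $\ell_0^{64}\le L\le\min(\bar L,L^\sharp)$. Then $\NT(L,N-1)$ holds. Moreover, $\NT(L,q)$ holds if $q\ge1$ is an order at scale $L$ and $S>T_q(L)$.
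\end{lemma}

\begin{lemma}\label{lem:step}
Let $\ell_0^{512}\le L\le L^\sharp$, and suppose that $|J|=1$ or $L>\bar L$. Then $\NT(\lfloor L^{1/8}\rfloor,N-1)$ implies $\NT(L,q)$ for every order $q$ at scale $L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:MSA}, given these lemmas]
Property $\NT(L,N-1)$ holds for $\ell_0^{64}\le L\le\min(\bar L,L^\sharp)$. This follows from Lemma \ref{lem:base} if there are passive particles, and from Lemma \ref{lem:init} and the choice of $\eta$ if there are none. By Lemma \ref{lem:step} and induction on $L$, it holds for all $\ell_0^{64}\le L\le L^\sharp$.

Now let $Q^\sharp$ have $\eps$-order $q$. If $|J|=1$ or $L^\sharp>\bar L$, Lemma \ref{lem:step} gives $\NT(L^\sharp,q)$. Otherwise $q\ge|J|-1\ge1$, and there are passive particles by the choice of $L_*$. By \eqref{eq:l0S},
\[
T_q(L^\sharp)\le\exp_{1-\delta-\eps}(\bar L)=\exp_{1-7\eps'}(\ell_0)<S .
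\]
So Lemma \ref{lem:base} gives $\NT(L^\sharp,q)$.
\end{proof}

\section{Removal of distant passive particles}\label{sec:remove}

\begin{lemma}\label{lem:split}
Let $Q=Q'\times Q''$ be a box with all radii in $[N,S]$, and let $U\in\mathcal U(K)$ on $Q$. Suppose that the cubes of $Q'$ are at distance at least $r\ge r_0$ from those of $Q''$. Then $U(\bx',\bx'')=U'(\bx')+U''(\bx'')+W(\bx',\bx'')$, where $U',U''\in\mathcal U(K')$ and
\[
\|W\|_\infty\le(2NS)^2/\exp_{-\delta}(r).
\]
\end{lemma}

\begin{proof}
Choose a lattice point $(\by',\by'')\in Q$ whose components are distinct. Put $U'(\bx')=U(\bx',\by'')$ and $U''(\bx'')=U(\by',\bx'')-U(\by',\by'')$. Both inherit (I\,2). Since $\Theta(\bx',\by'')\le\Theta(\bx')+N^2$, and likewise for $\bx''$, both satisfy (I\,1) with $K'$.

One can pass from $\by'$ to $\bx'$, and from $\by''$ to $\bx''$, in at most $2NS$ single-particle steps of length at most $1$. So $W$ is a telescoping sum of at most $(2NS)^2$ mixed differences, each bounded by (I\,2).
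\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:base}]
We treat both assertions together, with $q=N-1$ in the first. Put $T=T_q(L)$, $T'=T_{q-1}^{\eps'}(\ell_0)$ and $\ell_1=\ell_0^8$. Since $L\le\bar L$,
\begin{equation}\label{eq:T'}
T'\ge\exp_{1-q\delta-4\eps'}(L)=\exp_{6\eps'}(T).
\end{equation}

\emph{Step 1: splitting.} Let $Q$ be a subsystem of $Q^\sharp$ of radius $\ell_1$. All its radii are at most $S$, by \eqref{eq:l0S}. Join two labels if their cubes are at distance less than $r=\exp_{\delta+5\eps'}(S)$, and take the connected component of a passive label of radius $S$. By admissibility it contains no active label, because $N(r+2S)<\exp_{\delta+\eps}(S)$. Let $Q''$ be the product of its cubes, and write $Q=Q'\times Q''$. Lemma \ref{lem:split} and \eqref{eq:l0S} give
\[
\bH_Q=\bH_{Q'}\otimes1+1\otimes H''+W,\qquad \|W\|\le\frac{(2NS)^2}{\exp_{5\eps'}(S)}\le\ee^{-\ell_0^{16}}\le\frac{\eta'}2 .
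\]
Here $Q'$ is a system with active set $J$ and potential $U'$, and $H''=-\frac12\mathbf\Delta+U''$ is nonrandom. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H''$. Then $e_0(Q)\le e_0(Q')+\lambda_1+\|W\|$.

\emph{Step 2: the induction hypothesis.} The subsystems of $Q'$ of radius $\ell_0$ have fewer particles than $Q^\sharp$, and they are $\eps'$-admissible by \eqref{eq:l0}. They have $\eps'$-order $q-1$. For $q=N-1$ this holds because they have at most $N-1$ particles. In the other case it holds because $T'\ge T$ and a passive cube of radius $S>T$ has been removed.

By the induction hypothesis and Corollary \ref{cor:DS}, the following is true outside an event of probability $3(3\ell_1)^{2Nd}/T'$: there is no $E'\le e_0(Q')+\eta'$ for which two separable subsystems of $Q'$ of radius $\ell_0$ are both $(E',m')$-singular. If $\bv$ and $\bv'$ are centres of singular subsystems for the same $E'$, then each $v_j'$ lies within $2\ell_0+2R$ of some $v_i$. So the singular centres are covered by $N^N$ sets of diameter $4\ell_0+4R$. Thus $Q'$ satisfies condition (B) of Lemma \ref{lem:scale}, with $m'$, for all these $E'$ simultaneously.

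\emph{Step 3: restoring $W$.} Assume this, and let
\begin{equation}\label{eq:nr}
E\le e_0(Q)+\eta,\qquad\dist(E,\Sigma(Q))\ge\ee^{-\ell_0}.
\end{equation}
For every $\nu$ we have $E-\lambda_\nu\le e_0(Q')+\eta'$. For each subsystem $\widetilde Q$ of $Q'$, the set $\sigma(\bH_{\widetilde Q})+\lambda_\nu$ lies within $\|W\|$ of $\sigma(\bH_{\widetilde Q\times Q''})\subset\Sigma(Q)$. Hence
\[
\dist(E-\lambda_\nu,\sigma(\bH_{\widetilde Q}))\ge\ee^{-\ell_0}-\|W\|\ge\ee^{-\ell_0^2}=\ee^{-\ell_1^{1/4}}.
\]
By Lemma \ref{lem:scale}, $Q'$ is $(E-\lambda_\nu,m')$-NS for every $\nu$.

In an eigenbasis of $H''$ we have $(\bH_Q-W-E)^{-1}=\bigoplus_\nu\bG_{Q'}(E-\lambda_\nu)$. The indicators of $Q^{\out}$ and $Q^{\intr}$ involve only active variables, so they respect this direct sum. The resolvent identity now gives
\[
\|\one_{Q^{\out}}\bG_Q(E)\one_{Q^{\intr}}\|\le\ee^{-\gamma(m',\ell_1)}+\ee^{2\ell_0^2-\ell_0^{16}}\le\ee^{-\gamma(m,\ell_1)} .
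\]
So $Q$ is $(E,m)$-NS for every $E$ satisfying \eqref{eq:nr}.

\emph{Step 4: passing to scale $L$.} Let $\widehat Q$ be a subsystem of $Q^\sharp$ of radius $L\ge\ell_1^8$. The conclusion of Step 3 holds for all its subsystems of radius $\ell_1$, outside an event of probability $3(3L)^{3Nd}/T'$. By \eqref{eq:T'} and $L\le T$, this is at most $1/T$.

Since $\max(T,S)\le\exp_{1-\eps'}(\ell_0)$, the number $\Delta$ in \eqref{eq:Delta} satisfies $\Delta\ge\ee^{-\ell_0}\ge\ee^{-L^{1/4}}$. Therefore, if $E\le e_0(\widehat Q)+\eta$ and $\dist(E,\Sigma(\widehat Q))\ge\Delta$, Lemma \ref{lem:scale} applies to $\widehat Q$ with $\mathcal S=\varnothing$ and $\ell(\bv)=\ell_1$.
\end{proof}

\section{Partially and fully interactive subsystems}\label{sec:step}

In this section we prove Lemma \ref{lem:step}. Let $Q$ be a subsystem of $Q^\sharp$ of radius $L$ and centre $\bu$. Put $\ell=\lfloor L^{1/8}\rfloor$ and $T=T_q(L)$. Call $E$ \emph{nonresonant} if $E\le e_0(Q)+\eta$ and \eqref{eq:Delta} holds. Since $\max(T,S)\le\exp_{1-\eps'}(L)$, every such $E$ satisfies condition (A) of Lemma \ref{lem:scale}. It remains to show that, with probability at least $1-1/T$, condition (B) holds for all of them.

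We consider centres $\bv$ with $|\bv-\bu|\le L-\sqrt L$. Such a centre is \emph{fully interactive} (FI) if $|v_i-v_j|\le\ell$ for all $i,j\in J$, and \emph{partially interactive} (PI) otherwise.

\subsection{PI centres}
These exist only if $|J|\ge2$, and then $q\ge1$ and $L>\bar L$. Put $\ell'=\lfloor\exp_{-\delta-2\eps'}(L)\rfloor$ and $T'=T^{\eps'}_{q-1}(\ell')$. Then $\ell_0\le\ell'\le\ell$ and $\ell'\ge\exp_{-\delta-3\eps'}(L)$, so that $T'\ge\exp_{6\eps'}(T)$.

For a PI centre $\bv$ there is a partition $J=J'\cup J''$ into non-empty sets with $|v_i-v_j|>\ell/N$ for $i\in J'$, $j\in J''$. In $Q_{\ell'}(\bv)$ the cubes of the two groups are at distance at least
\begin{equation}\label{eq:gap}
\ell/N-2\ell'\ge\exp_{-\eps'}(L)\ge\exp_{\delta+\eps'}(\ell')>2R .
\end{equation}

Condition on the variables $V_s$ that affect the cubes of $J''$. By \eqref{eq:gap}, none of them affects a cube of $J'$. Regard $Q_{\ell'}(\bv)$ as a system with active set $J'$ and potential $U+\sum_{j\in J''}V(x_j)\in\mathcal U(K')$. This changes neither its Hamiltonian nor its set $\Sigma$, and it does not decrease $e_0$. The new system is $\eps'$-admissible by \eqref{eq:l0} and \eqref{eq:gap}. It has $\eps'$-order $q-1$, because $|J'|<|J|$, $T'\ge T$, and the new passive cubes have radius $\ell'\le T'$.

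By the induction hypothesis, the new system is $(m',\eta',T')$-NT with probability at least $1-1/T'$. Its threshold in \eqref{eq:Delta} is at most that of $Q$. So it is then $(E,m')$-NS for every nonresonant $E$. The same holds with $J'$ and $J''$ exchanged.

The outer layer for $J$ is the union of the outer layers for $J'$ and $J''$, and the interior set for $J$ is contained in both interior sets. Moreover $2\ee^{-\gamma(m',\ell')}\le\ee^{-\gamma(m,\ell')}$. Hence, outside an event of probability
\[
2(3L)^{Nd}/T'\le1/(2T),
\]
the subsystem $Q_{\ell'}(\bv)$ is $(E,m)$-NS for all PI centres $\bv$ and all nonresonant $E$.

\subsection{FI centres}
If $\bv,\bv'$ are FI and $|\bv-\bv'|>5\ell$, then $|v_i-v_j'|>3\ell$ for all $i,j\in J$. So $Q_\ell(\bv)$ and $Q_\ell(\bv')$ are separable. They also depend on disjoint sets of random variables, since passive particles carry no random potential. By $\NT(\ell,N-1)$ and Corollary \ref{cor:DS}, the probability that both are $(E,m)$-singular for a common $E\le e_0(Q)+\eta$ is at most
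\[
3/T_{N-1}(\ell)\le\ee^{-1}(3L)^{-2Nd}.
\]
Here we used $1-(N-1)\delta-\eps>0$.

Let $\kappa=\lceil L^{1/4}\rceil$. Consider the event that, for some $E\le e_0(Q)+\eta$, there are $2\kappa$ FI centres at mutual distances greater than $5\ell$ whose subsystems of radius $\ell$ are all $(E,m)$-singular. There are at most $(3L)^{2Nd\kappa}$ choices of centres, and each choice splits into $\kappa$ independent pairs. So this event has probability at most $\ee^{-\kappa}\le1/(2T)$.

Outside it, for each $E$ the singular FI centres are covered by fewer than $2\kappa$ balls of radius $5\ell$. Take their union as $\mathcal S$, and put $\ell(\bv)=\ell$ for FI centres and $\ell(\bv)=\ell'$ for PI centres. This gives (B) and proves Lemma \ref{lem:step}. The proof of Theorem \ref{thm:MSA} is complete.\qed

\section{From MSA bounds to localization}\label{sec:loc}

From now on all $N$ particles are active, $U$ is the given potential, and $\eta^*\le1$. Note that $E^0\le e_0(Q)$ for every box $Q$.

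\begin{lemma}\label{lem:proj}
Let $Q=\bL_L(\bu)$, $L\ge3$ and $g\ge0$. Let $I_\bu$ be the set of $E\in I\setminus\sigma(\bH_Q)$ with
\[
\|\bG_Q(E)\|\le\ee^{g/4},\qquad\|\one_{Q^{\out}}\bG_Q(E)\one_{Q^{\intr}}\|\le\ee^{-g}.
\]
Then $\|\one_{\bC(\bu)}\one_{I_\bu}(\bH)\|\le C\ee^{-g/4}$.
\end{lemma}

\begin{proof}
Split $I_\bu$ into at most $2\ee^g$ non-empty Borel sets $Y$ of diameter at most $\ee^{-g}$. If $E\in Y$ and $\psi$ is a unit vector in the range of $\one_Y(\bH)$, then $\|(\bH-E)\psi\|\le\ee^{-g}$. Lemma \ref{lem:GRI} gives $\|\one_{\bC(\bu)}\one_Y(\bH)\|\le C\ee^{-3g/4}$. By orthogonality,
\[
\|\one_{\bC(\bu)}\one_{I_\bu}(\bH)\|^2\le\sum_Y\|\one_{\bC(\bu)}\one_Y(\bH)\|^2\le C\ee^{-g/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eps>0$ with $\beta<1-(N-1)\delta-\eps$. Apply Theorem \ref{thm:MSA} with $m=m_0/2$, and put $\eta^*=\eta$, $T=T^\eps_{N-1}(L)$ and $g=mL$. Let $L$ be large, so that $\ln^2T\le g/4$. If $d_H(\bu,\bv)\ge3L$, the boxes $\bL_L(\bu)$ and $\bL_L(\bv)$ are separable. Corollary \ref{cor:DS} gives
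\begin{equation}\label{eq:cover}
\PP\{I=I_\bu\cup I_\bv\}\ge1-3/T .
\end{equation}

On this event, write $\one_I=\one_{I_\bu}+\one_{I\setminus I_\bu}$ and apply Lemma \ref{lem:proj} at $\bu$ and at $\bv$. This yields $\Gamma(\bu,\bv)\le3/T+C\ee^{-g/4}$. Taking $L=\lfloor d_H(\bu,\bv)/3\rfloor$ proves (iii).

Since $d_H(\bu,\bv)\ge|\bu|-|\bv|$, the sum $\sum_\bu\Gamma(\bu,\bv)$ is finite. So almost surely, for every $\bv$ and every $\psi$ in the range of $\one_I(\bH)\one_{\bC(\bv)}$,
\[
\lim_{r\to\infty}\sup_t\|\one_{\{|\bx|>r\}}\ee^{-it\bH}\psi\|=0 .
\]
For an operator with locally compact resolvent, the RAGE theorem \cite{CFKS} says that such vectors lie in the closed span of the eigenfunctions. They span a dense subspace of the range of $\one_I(\bH)$, so the spectrum in $I$ is pure point.

For (ii), fix $\bv$ and use \eqref{eq:cover} with $L=\lfloor|\bu|/4\rfloor$. By the Borel--Cantelli lemma and Lemma \ref{lem:proj}, almost surely, for all large $|\bu|$, every normalized eigenfunction $\Psi$ with eigenvalue in $I$ satisfies
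\[
\min\big(\|\one_{\bC(\bu)}\Psi\|,\|\one_{\bC(\bv)}\Psi\|\big)\le C\ee^{-m|\bu|/16}.
\]
Almost surely this holds for each of the countably many $\bv$. Choosing $\bv$ with $\one_{\bC(\bv)}\Psi\neq0$ gives (ii) with $m^*=m_0/32$.

Finally, assume one of the two additional conditions in (i), and let $\tau>0$. There is a normalized $\psi\in C_c^\infty$ all of whose simultaneous lattice translates have nonrandom energy less than $E^0+\tau$. In the first case this is immediate. In the second, a product of wide, mutually distant bumps has arbitrarily small energy, and $E^0=0$. By (E\,1) and independence, almost surely $\sum_jV(x_j)\le\tau$ on the support of some translate. Hence $\inf\sigma(\bH)=E^0$.
\end{proof}

\section{Arbitrary interactions on the line}\label{sec:line}

\begin{proof}[Proof of Theorem \ref{thm:line}]
For $d=1$ every particle is enclosed by many barriers of logarithmic length, and this replaces the induction. Put
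\[
\nu=\frac{1-\zeta}5,\qquad P=\frac{8N+p}b,\qquad h=\Big\lceil\max\Big(1,\frac{P+1}{m_0}\Big)\ln L\Big\rceil .
\]
Call an even integer $z$ a \emph{wall} if $V\ge4\eta^*$ on $[z-h,z+h]$ and the integrals of $\sqrt V$ over $[z-h,z]$ and $[z,z+h]$ are both at least $m_0h$. This event depends only on the $V_s$ with $|s-z|\le h+R$. By \eqref{eq:low} and \eqref{eq:m0}, its probability is at least
\[
(1-a(4\eta^*)^b)^{2h+2R+1}-2\ee^{-h}.
\]
Fix $\eta^*$ so small that this exceeds $L^{-\nu}$ for large $L$. An interval of length $L^{2\nu}$ contains at least $L^{2\nu}/(Ch)$ independent candidates, so it contains no wall with probability at most $\exp(-L^\nu/(Ch))$.

Let $Q=\bL_L(\bu)$ and $\kappa=\lceil L^{1-3\nu}\rceil$. With probability at least $1-L^{-p}$ there are walls $z^\pm_{j,k}$ with
\[
\pm(z^\pm_{j,k}-u_j)\in[2kL^{2\nu},(2k+1)L^{2\nu}],\qquad1\le j\le N,\quad1\le k\le\kappa+1 .
\]
They define nested boxes $B_k=\prod_j(z^-_{j,k},z^+_{j,k})\subset Q\setminus Q^{\out}$. Let $E\in I$ with $\dist(E,\Sigma(Q))\ge L^{-P}$, and let $\psi=\bG_Q(E)f$ with $f$ supported in $Q^{\out}$.

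Fix $k\le\kappa$. Let $\rho_j(y)$ be the distance from $y$ to $\{z^-_{j,k},z^+_{j,k}\}$ in the metric $\sqrt V\,dy$, taken with a minus sign between the two walls. Put
\[
\rho(\bx)=\max_j\rho_j(x_j),\qquad w=(\ee^{m_0h-|\rho|}-1)_+ .
\]
Then $w$ vanishes outside $B_{k+1}$, and $w\ge L^{P+1}/C$ on $B_k^{\out}$. Let $v(\bx)$ be the largest $V(x_j)$ over those $j$ with $\rho_j(x_j)=\rho(\bx)$. Where $w>0$, each such $x_j$ lies within $h$ of a wall. So almost everywhere on this set
\[
4\eta^*\le v\le C,\qquad|\nabla w|^2\le v\,(w+1)^2 .
\]
Since $\bH_Q-E\ge\sum_jV(x_j)-\eta^*$, identity \eqref{eq:IMS} gives
\[
\int_{\{w>0\}}v\,\big(\tfrac34w^2-\tfrac12(w+1)^2\big)|\psi|^2\le0 .
\]
The bracket is at least $w^2/8-5/2$, so $\eta^*\|w\psi\|^2\le C\|\one_{B_{k+1}}\psi\|^2$. Together with \eqref{eq:inner}, this gives for large $L$
\[
\|\one_{B_k}\psi\|\le CL^P\|\one_{B_k^{\out}}\psi\|\le\frac C{L\sqrt{\eta^*}}\|\one_{B_{k+1}}\psi\|\le\ee^{-1}\|\one_{B_{k+1}}\psi\| .
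\]
Therefore $\|\one_{Q^{\intr}}\bG_Q(E)\one_{Q^{\out}}\|\le L^P\ee^{-\kappa}$. In the notation of Lemma \ref{lem:proj}, $E\in I_\bu$ with $g=L^{1-4\nu}$.

If $d_H(\bu,\bv)\ge3L$, Lemma \ref{lem:W} with $\Delta=L^{-P}$ now gives $\PP\{I=I_\bu\cup I_\bv\}\ge1-CL^{-p}$. Since $p>N$ and $1-4\nu>\zeta$, the arguments following \eqref{eq:cover} complete the proof.
\end{proof}

\section{Bounds in the symmetrized distance}\label{sec:sym}

Following Chulaevsky \cite{C14a}, we raise the potential in a region that the two configurations occupy with different numbers of particles. The difference of two eigenvalues is not monotone in the individual $V_s$, and their law may be singular. We use concavity to deal with both points. Below, $|\cdot|_1$ is the $\ell^1$-norm and $\mathbf e_s$ are the coordinate vectors of $\R^M$.

\begin{lemma}\label{lem:DC}
Let $g_1,g_2$ be concave on $\R^M$ and $B$-Lipschitz in each variable, and let $f=g_1-g_2$. Given $\tau,\theta>0$ and $0<h\le1$, let $Z$ be the set of $\xi$ such that $|f(\xi)|\le\tau$ and $|f(\xi+y)-f(\xi)|\ge4\theta h$ for some $|y|_1\le h$. If the coordinates of $\xi$ are independent copies of $V_0$, then
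\[
\PP\{\xi\in Z\}\le CM\big(B\theta^{-1}h^b+h^{-1}(\tau/\theta)^b\big).
\]
\end{lemma}

\begin{proof}
On a line in direction $\mathbf e_s$, the positive measure $-\partial_s^2(g_1+g_2)$ has mass at most $4B$. Let $Z_0$ be the set of $\xi$ for which, for some $s$, this measure on the line through $\xi$ gives mass greater than $\theta$ to $[\xi_s-h,\xi_s+h]$. For fixed $s$, such points of a line are covered by $4B/\theta$ intervals of length $4h$. Hence $\PP(Z_0)\le CMB\theta^{-1}h^b$.

Let $\xi\in Z\setminus Z_0$, and choose supergradients $p^1,p^2$ of $g_1,g_2$ at $\xi$. The functions $r_i(y)=g_i(\xi)+p^i\cdot y-g_i(\xi+y)$ are nonnegative and convex, and $(r_1+r_2)(t\mathbf e_s)\le\theta|t|$ for $|t|\le h$. By convexity, with $p=p^1-p^2$,
\[
|f(\xi+y)-f(\xi)-p\cdot y|\le(r_1+r_2)(y)\le\theta|y|_1,\qquad|y|_1\le h .
\]
Since $\xi\in Z$, we have $|p_s|\ge3\theta$ for some $s$. For this $s$,
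\[
|f(\xi)|\le\tau,\qquad|f(\xi+t\mathbf e_s)-f(\xi)|\ge2\theta|t|\quad\text{for }|t|\le h .
\]
If two points with this property lie on a line in direction $\mathbf e_s$ within distance $h$, then they lie within distance $\tau/\theta$. So, in the bounded range of $V_0$, such points of a line are covered by $C/h$ intervals of length $\tau/\theta$. Now use (E\,2) and sum over $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Put $c_s=1$ in case (a) and $c_s=1/\int\varphi_s$ in case (b), and let $Y(x)=\sum_sc_s\varphi_s(x-s)$.

\emph{Step 1.} Let $\mathcal J$ be a set of labels with $|u_i-u_j|>3L$ for $i\in\mathcal J$, $j\notin\mathcal J$. We claim that, for small $\eta^*$ and large $L$,
\begin{equation}\label{eq:drift}
\Big|\sum_{j\in\mathcal J}\langle\psi,Y(x_j)\psi\rangle-|\mathcal J|\Big|\le\frac14
\end{equation}
for all normalized $\psi\in H_0^1(\bL_L(\bu))$ with $\mathfrak h[\psi]\le E^0+2\eta^*$.

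This is trivial in case (a) or if $\mathcal J=\varnothing$. In case (b), let $E^0_{\mathcal J}$ be the bottom of the nonrandom Hamiltonian of the particles in $\mathcal J$, with $E^0_\varnothing=0$. Products of distant trial functions show that $E^0\le E^0_{\mathcal J}+E^0_{\mathcal J^c}$. On $\bL_L(\bu)$ the interaction between the two groups is $o(1)$ as $L\to\infty$. Separating the centre of mass of $\mathcal J$, we get
\[
\mathfrak h[\psi]\ge E^0_{\mathcal J}+E^0_{\mathcal J^c}+\frac{\|D\psi\|^2}{2|\mathcal J|}-o(1),\qquad D=\sum_{j\in\mathcal J}\nabla_j .
\]
Thus $\|D\psi\|^2\le6N\eta^*$ for large $L$.

Let $F$ be the marginal density of $x_j$ under $|\psi|^2$, where $j\in\mathcal J$. Derivatives in the other variables integrate to zero, so $\int|\nabla F|\le2\|D\psi\|$. Both $c_s\varphi_s(\cdot-s)$ and the indicator of $s+[-\frac12,\frac12)^d$ are uniformly bounded probability densities supported within distance $R$ of $s$. The $L^1$ Poincar\'e inequality, summed over $s$, therefore gives
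\[
\Big|\int(Y-1)F\Big|\le C\int|\nabla F|\le C\sqrt{\eta^*}.
\]
This proves \eqref{eq:drift}.

\emph{Step 2.} Suppose $d_S(\bu,\bv)>6NL$. Join two of the $2N$ points $u_i,v_j$ if they are within distance $3L$. Each component has diameter at most $6NL$. So some component contains different numbers $n_\bu\neq n_\bv$ of points of $\bu$ and of $\bv$, counted with multiplicity. Let $X$ be the set of sites within distance $L+R$ of this component, and $M=|X|\le CL^d$. Fix the $V_s$ with $s\notin X$, and put $\xi=(V_s)_{s\in X}$ and $c=(c_s)_{s\in X}$. For $L\ge2R$, the shift $\xi\mapsto\xi+tc$ adds $t\sum_{j\in\mathcal J}Y(x_j)$ to the Hamiltonian in either box, where $\mathcal J$ labels the particles of that box in the component.

Let $T$ be as in \eqref{eq:cover}, $\Delta=\exp(-\ln^2T)$, $h=\Delta^{b/2}$ and $t=h/|c|_1\ge h/(CM)$. Let $\lambda(\xi)$ be the $k$-th eigenvalue of a box in $\bL_L(\bu)$, and $\lambda'(\xi)$ the $k'$-th eigenvalue of a box in $\bL_L(\bv)$. Suppose both are within $\Delta$ of a common $E\in I$. Then $k,k'\le CL^{Nd}$, and for large $L$ both eigenvalues stay below $E^0+2\eta^*$ during the shift. First-order perturbation theory and \eqref{eq:drift} show that they move at speeds within $1/4$ of $n_\bu$ and $n_\bv$. So $f=\lambda-\lambda'$ satisfies
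\[
|f(\xi)|\le2\Delta,\qquad|f(\xi+tc)-f(\xi)|\ge t/2 .
\]

The sum of the $k$ lowest eigenvalues is a minimum of affine functions of $\xi$. It is therefore concave, and it is $Ck$-Lipschitz in each variable. Hence $f$ is a difference of concave functions with $B\le CL^{Nd}$. Apply Lemma \ref{lem:DC} with $\tau=2\Delta$ and $\theta=t/(8h)$, and sum over the boxes and over $k,k'$. We find that the probability that some $E\in I$ is within $\Delta$ of both $\Sigma(\bL_L(\bu))$ and $\Sigma(\bL_L(\bv))$ is at most $L^C\Delta^{b^2/2}\le1/T$.

Together with Theorem \ref{thm:MSA}, this gives \eqref{eq:cover} whenever $d_S(\bu,\bv)>6NL$. Taking $L=\lfloor d_S(\bu,\bv)/(7N)\rfloor$ in the proof of (iii) completes the argument.
\end{proof}

\begin{thebibliography}{BCSS}

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

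\bibitem[AW]{AW} M. Aizenman, S. Warzel, \emph{Localization bounds for multiparticle systems}, Comm. Math. Phys. \textbf{290} (2009), 903--934.

\bibitem[BCSS]{BCSS} A. Boutet de Monvel, V. Chulaevsky, P. Stollmann, Y. Suhov, \emph{Anderson localization for a multi-particle model with alloy-type external potential}, arXiv:1004.1300.

\bibitem[C14a]{C14a} V. Chulaevsky, \emph{Efficient localization bounds in a continuous multi-particle Anderson model with long-range interaction}, arXiv:1407.4671.

\bibitem[C14b]{C14b} V. Chulaevsky, \emph{Exponential decay of eigenfunctions in a continuous multi-particle Anderson model with sub-exponentially decaying interaction}, arXiv:1408.4646.

\bibitem[CBS]{CBS} V. Chulaevsky, A. Boutet de Monvel, Y. Suhov, \emph{Dynamical localization for a multi-particle model with an alloy-type external random potential}, Nonlinearity \textbf{24} (2011), 1451--1472.

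\bibitem[CS09]{CS09} V. Chulaevsky, Y. Suhov, \emph{Multi-particle Anderson localisation: induction on the number of particles}, Math. Phys. Anal. Geom. \textbf{12} (2009), 117--139.

\bibitem[CS17]{CS17} V. Chulaevsky, Y. Suhov, \emph{Efficient Anderson localization bounds for large multi-particle systems}, J. Spectr. Theory \textbf{7} (2017), 269--320.

\bibitem[CFKS]{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger operators}, Springer, 1987.

\bibitem[DK]{DK} H. von Dreifus, A. Klein, \emph{A new proof of localization in the Anderson tight binding model}, Comm. Math. Phys. \textbf{124} (1989), 285--299.

\bibitem[FW]{FW} M. Fauser, S. Warzel, \emph{Multiparticle localization for disordered systems on continuous space via the fractional moment method}, arXiv:1402.5832.

\bibitem[KN]{KN} A. Klein, S. T. Nguyen, \emph{Bootstrap multiscale analysis and localization for multi-particle continuous Anderson Hamiltonians}, arXiv:1311.4220.

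\bibitem[St00]{St00} P. Stollmann, \emph{Wegner estimates and localization for continuum Anderson models with some singular distributions}, Arch. Math. \textbf{75} (2000), 307--311.

\bibitem[St01]{St01} P. Stollmann, \emph{Caught by disorder}, Birkh\"auser, 2001.

\end{thebibliography}
\end{document}
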